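\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\HH}{H_{\mathfrak m}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\beta}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\tH}{\widetilde{H}}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Level algebras through vertex stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagel showed that an artinian reduction of the Stanley-Reisner ring of a Buchsbaum* complex becomes level once its socle below the top degree is factored out. A short proof of this theorem is given. It rests on the fact that multiplication by a variable factors through a free module over the parameter ring. The formula for the dimension of the socle is also proved directly, and it is shown that this formula does not characterize Buchsbaum* complexes.
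\end{abstract}

\maketitle

\section{Introduction}

This note concerns a theorem of Nagel \cite{Na}, which extends work of Novik and Swartz \cite{NS-gor} on orientable homology manifolds. Our aim is to derive it from textbook facts, without the theory of Buchsbaum modules.

Fix a field $K$, over which all (co)homology is taken. For a finite simplicial complex $\Delta$ of dimension $d-1 \ge 0$, put $\be_j(\Delta) := \dim_K \tH_j(\Delta)$. Following Athanasiadis and Welker \cite{AW}, one calls $\Delta$ \emph{Buchsbaum*} if it is Buchsbaum and
\[
\dim_K \tH_{d-2}(|\Delta| - p) = \be_{d-2}(\Delta) \quad \text{for all points } p \in |\Delta|.
\]

\begin{theorem}[Nagel]
\label{thm:main}
Suppose $\Delta$ is Buchsbaum* of dimension $d-1$. For any linear system of parameters $\bl = \ell_1,\ldots,\ell_d$ of $K[\Delta]$, put $A := K[\Delta]/\bl$ and $I := \bigoplus_{j=1}^{d-1} [\Soc A]_j$. Then:
\begin{itemize}
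\item[(a)] The algebra $A/I$ is level of socle degree $d$ and type $\be_{d-1}(\Delta)$. In other words, its socle lies in degree $d$ and has dimension $\be_{d-1}(\Delta)$.
\item[(b)] For all $j \ge 0$, one has $\dim_K [\Soc A]_j = \binom{d}{j} \be_{j-1}(\Delta)$.
\end{itemize}
\end{theorem}

Part (a) is Theorem 1.2 in \cite{Na}, and Part (b) is the ``only if'' half of Theorem 1.1 there. That paper also states the converse of (b) and an extension of (a) to 2-Buchsbaum complexes. We will see that these two further statements are false.

The proofs of the level property in \cite{NS-gor} and \cite{Na} have two main ingredients. One is the injectivity of the multiplication map $x_v \colon (K[\st v]/\bl)(-1) \to A$ for each vertex $v$. Nagel obtains it by comparing $\Delta$ with a vertex deletion, one parameter at a time. The other is the level property for the vertex links. For this he relies on the theorems that Buchsbaum* complexes are 2-Buchsbaum, that their links are therefore 2-CM, and that 2-CM complexes are level. Part (b) is deduced from the socle theorem for Buchsbaum modules in \cite{NS-Bu}.

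For manifolds there are two later proofs. Adiprasito and Yashfe \cite{AY} use double complexes built from the partition complex of \cite{Ad}, and they too map the stars back into $\Delta$. Closest to us are Murai, Novik, and Yoshida \cite{MNY}, from whom we take the idea of embedding a quotient of $A$ into the top local cohomology module. Their embedding comes from a structure theorem of Goto \cite{Go} on Buchsbaum rings, whose graded version (\cite{MNY}, Theorem 2.3) they prove in an appendix.

Our contribution is the observation that Lemma \ref{lem:star}(a), whose proof takes a few lines, can replace Goto's theorem as well as both ingredients above. It says that the kernel of the natural map $A \to \HH^d(K[\Delta])(-d)$ lies in the socle of $A$. The Buchsbaum* condition says that the target of this map has no socle below degree $d$. Together they give the level property, with no induction on parameters or links.

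Part (a) is proved in Section \ref{sec:level}, and Part (b) in Section \ref{sec:socle}. Section \ref{sec:examples} contains the two counterexamples.

\section{The level property}
\label{sec:level}

In this section and the next, $\Delta$ is a $(d-1)$-dimensional Buchsbaum complex with vertices $1,\ldots,n$, and $\bl$ is a linear system of parameters of $R := K[\Delta]$. We write $\fm := (x_1,\ldots,x_n)$, $\Soc M := 0 :_M \fm$, $M/\bl := M/(\ell_1,\ldots,\ell_d)M$, and $A := R/\bl$. Degree shifts follow the rule $[M(i)]_j = [M]_{i+j}$. The star, link, and contrastar of a face $F$ are
\begin{gather*}
\st F := \{G : F \cup G \in \Delta\}, \qquad
\lk F := \{G \in \st F : F \cap G = \emptyset\}, \\
\cost F := \{G \in \Delta : F \not\subseteq G\}.
\end{gather*}
Put $x_F := \prod_{v \in F} x_v$ and $R_F := K[\st F] = R/(0 : x_F)$.

We use the following standard facts (see \cite{BH} and \cite{St}).
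\begin{itemize}
\item A complex is Buchsbaum if and only if it is pure and the links of its non-empty faces are Cohen-Macaulay \cite{Sch}. The reduced cohomology of a Cohen-Macaulay complex vanishes below its dimension.
\item The ring $R$ is finite over the polynomial ring $P := K[\ell_1,\ldots,\ell_d]$, and finitely generated graded Cohen-Macaulay $R$-modules of dimension $d$ are free over $P$.
\item Local cohomology with support in $\fm$ is computed by the \v{C}ech complex on $x_1,\ldots,x_n$, and also by the one on $\ell_1,\ldots,\ell_d$.
\end{itemize}
Since $R_F$ is a polynomial ring in $|F|$ variables over $K[\lk F]$, the first two facts show that \emph{$R_F$ is a free $P$-module for each non-empty face $F$}.

Set $\lambda := \ell_1 \cdots \ell_d$. For a graded $R$-module $M$, the \v{C}ech complex on $\bl$ gives $\HH^d(M) = \coker (\bigoplus_i M_{\lambda/\ell_i} \to M_\lambda)$. Hence there is a natural homomorphism of graded $R$-modules
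\[
\eta_M \colon M/\bl \to \HH^d(M)(-d), \qquad z \mapsto [z/\lambda].
\]
The same formula makes sense for $P$-modules, and it is compatible with direct sums. The map $\eta_P$ is injective because $P/\bl = K$ and the Laurent monomial $1/\lambda$ is not in $\sum_i P_{\lambda/\ell_i}$. Thus \emph{$\eta_M$ is injective whenever $M$ is free over $P$}.

We abbreviate $\eta := \eta_R$ and $H := \HH^d(R)$, and we consider the kernel of the restriction to the vertex stars,
\[
N := \ker \Big( A \to \bigoplus_{v=1}^n R_v/\bl \Big).
\]
Note that $[N]_0 = 0$.

\begin{lemma}
\label{lem:star}
\begin{itemize}
\item[(a)] There are inclusions $\ker \eta \subseteq N \subseteq \Soc A$.
\item[(b)] One has $[N]_d = [A]_d$, and $[A]_j = 0$ if $j > d$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\eta(z) = 0$, then by naturality $\eta_{R_v}$ maps the image of $z$ in $R_v/\bl$ to zero. As $R_v$ is free over $P$, this image is zero, so $z \in N$. Next, multiplication by $x_v$ on $R$ factors through $R_v = R/(0 : x_v)$. Hence multiplication by $x_v$ on $A$ factors through $R_v/\bl$, and so $x_v N = 0$.

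(b) By freeness, the Hilbert series of $R_v/\bl$ is $(1-t)^d$ times that of $R_v$. It therefore equals
\begin{equation}
\label{eq:hilb}
\sum_{G \in \lk v} t^{|G|} (1-t)^{d-1-|G|},
\end{equation}
a polynomial of degree less than $d$. Thus $[N]_d = [A]_d$, and then $[A]_{d+1} = 0$ by (a).
\end{proof}

The Buchsbaum* condition enters only through the next statement. It is \cite{AW}, Corollary 2.10, which builds on \cite{NS-gor}, Theorem 2.1, and on Gr\"abe's description of $H$ in \cite{Gr}. We include the entire argument.

\begin{lemma}
\label{lem:top}
If $\Delta$ is Buchsbaum*, then $\Soc H$ is concentrated in degree zero.
\end{lemma}

\begin{proof}
The \v{C}ech complex of $R$ on the variables is $\Z^n$-graded, hence so are $H$ and $\Soc H$. Its $i$-th term is $\bigoplus_{|F| = i} R[x_F^{-1}]$. A basis of $R[x_F^{-1}]$ is given by the Laurent monomials $x^a$ such that $F \cup \supp a \in \Delta$ and $a_v \ge 0$ for all $v \notin F$. Fix $0 \neq a \in \Z^n$. We have to show $[\Soc H]_a = 0$, and we may assume that $G := \supp a$ is a face.

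Suppose $a_v > 0$ for some $v$. Then every facet $F$ that contributes in degree $a$ contains $v$. Hence $x^a \in R[x_F^{-1}]$ is, up to sign, the coboundary of $x^a \in R[x_{F \setminus v}^{-1}]$. It follows that $[H]_a = 0$.

Now suppose $a \le 0$. The faces that contribute in degree $a$ are those containing $G$, so this part of the \v{C}ech complex is the cochain complex of the pair $(\Delta, \cost G)$. Multiplication by $x^{-a}$ is its inclusion into the part of degree $0 \in \Z^n$, which is the augmented cochain complex of $\Delta$. Thus $x^{-a} \colon [H]_a \to [H]_0$ is the map $\iota_G$ in the exact sequence
\[
0 \to \tH^{d-2}(\Delta) \to \tH^{d-2}(\cost G) \to H^{d-1}(\Delta, \cost G) \xrightarrow{\ \iota_G\ } \tH^{d-1}(\Delta).
\]
The zero on the left is $H^{d-2}(\Delta, \cost G) \cong \tH^{d-2-|G|}(\lk G)$. If $p$ is the barycenter of $G$, then $|\Delta| - p$ deformation retracts onto $|\cost G|$. So, by the Buchsbaum* condition, $\tH^{d-2}(\Delta)$ and $\tH^{d-2}(\cost G)$ have the same dimension. Hence $\iota_G$ is injective, and $[\Soc H]_a = 0$.
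\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $z \in [A]_j$ with $j < d$. Then $\eta(z)$ is an element of $H$ of degree $j - d < 0$, so Lemma \ref{lem:top} gives
\begin{equation}
\label{eq:key}
\fm z \subseteq \ker \eta \quad \Longrightarrow \quad z \in \ker \eta.
\end{equation}
This applies in particular if $\fm z = 0$. Using Lemma \ref{lem:star}(a) and $[N]_0 = 0$, we get
\begin{equation}
\label{eq:equal}
[\ker \eta]_j = [N]_j = [\Soc A]_j = [I]_j \quad \text{for all } j < d.
\end{equation}
Now \eqref{eq:key} shows that $\fm z \subseteq I$ implies $z \in I$. Thus $A/I$ has no socle in degrees less than $d$, and Lemma \ref{lem:star}(b) yields $\Soc (A/I) = [A]_d$. This space is non-zero since $A/I$ is a non-zero artinian ring.

Finally, $\dim_K [A]_d = \be_{d-1}(\Delta)$. This equality is classical \cite{Sch}. Since $[A]_d = [N]_d$, it is also the case $j = d$ of Proposition \ref{prop:count} below.
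\end{proof}

\section{Dimension of the socle}
\label{sec:socle}

For Part (b) it remains to find the Hilbert function of $N$. The answer, and the complex we use to obtain it, are due to Adiprasito \cite{Ad} and to Adiprasito and Yashfe \cite{AY}. In place of their double complex we use dimension shifting.

\begin{proposition}
\label{prop:count}
If $\Delta$ is Buchsbaum, then $\dim_K [N]_j = \binom{d}{j} \be_{j-1}(\Delta)$ for all $j \ge 0$.
\end{proposition}

\begin{proof}
The restriction maps, taken with the signs of the simplicial coboundary, form a complex
\[
0 \to R = C^0 \to C^1 \to \cdots \to C^d \to 0, \qquad C^i := \bigoplus_{F \in \Delta,\ |F| = i} R_F.
\]
The modules $C^i$ with $i \ge 1$ are free over $P$. In the multidegree of a monomial with support $G \in \Delta$, this is the augmented cochain complex of $\st G$. That star is a cone if $G \neq \emptyset$, and it is $\Delta$ if $G = \emptyset$. Hence the $i$-th cohomology $E^i$ of $C^\bullet$ is $\tH^{i-1}(\Delta)$, placed in degree zero. In particular, $E^0 = 0$.

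Let $B^i$ be the image of $C^{i-1}$ in $C^i$, and put $Q^i := C^i/B^i$. From the exact sequence $0 \to R \to C^1 \to Q^1 \to 0$ we obtain
\[
N \cong \Tor_1^P(Q^1, K).
\]
For $i \ge 1$, the exact sequence of graded $P$-modules
\[
0 \to E^i \to Q^i \to B^{i+1} \to 0
\]
splits. Indeed, a retraction is given by the map $Q^i \to Q^i/[Q^i]_{>0} = [Q^i]_0$, followed by any $K$-linear projection onto $E^i$. The Koszul resolution of $K$ shows that $\Tor_i^P(E^i, K)$ is a direct sum of $\binom{d}{i}$ copies of $E^i(-i)$. Moreover, $\Tor_i^P(B^{i+1}, K) \cong \Tor_{i+1}^P(Q^{i+1}, K)$ because $C^{i+1}$ is free. Therefore
\[
\Tor_i^P(Q^i, K) \cong E^i(-i)^{\binom{d}{i}} \oplus \Tor_{i+1}^P(Q^{i+1}, K).
\]
Since $Q^{d+1} = 0$, these isomorphisms combine to $N \cong \bigoplus_{i=1}^d E^i(-i)^{\binom{d}{i}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By \eqref{eq:equal} and Lemma \ref{lem:star}, we have $\Soc A = N$. Now apply Proposition \ref{prop:count}.
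\end{proof}

\section{Two counterexamples}
\label{sec:examples}

We close with the two further statements in \cite{Na} that were mentioned in the introduction. Let $K$ be infinite, so that linear systems of parameters exist.

According to \cite{Na}, Theorem 1.1, a Buchsbaum complex is Buchsbaum* if the formula in Theorem \ref{thm:main}(b) holds for all $\bl$ and all $j > 0$. A simplex is a degenerate counterexample. The following complex shows that including $j = 0$ does not repair the claim.

\begin{example}
Let $\Sigma$ be the suspension of the hexagon whose vertices are, in cyclic order, $1,2,5,3,4,6$. Let $T$ be the boundary of the tetrahedron on $\{1,2,3,4\}$, and put $\Delta := \Sigma \cup T$. The two spheres meet in the disjoint edges $\{1,2\}$ and $\{3,4\}$, so $(\be_0, \be_1, \be_2) = (0,1,2)$. Each vertex link is a cycle or a union of two cycles with one common vertex. Thus $\Delta$ is Buchsbaum, with $d = 3$.

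The edge $G = \{1,2\}$ lies in four triangles. Hence the map $\iota_G$ in the proof of Lemma \ref{lem:top} has a three-dimensional source and a two-dimensional target. It is not injective, so $\Delta$ is not Buchsbaum*.

Nevertheless, $\Soc A = N$ for every $\bl$. By Lemma \ref{lem:star}, it suffices to check $[\Soc A]_j \subseteq N$ for $j \le 2$. For each vertex $v$, the images of the fundamental classes of $\Sigma$ and $T$ span $H_2(\Delta, \cost v) \cong \tH_1(\lk v)$. Dually, $\iota_v$ is injective. Therefore $[\Soc H]_{-1} = 0$, which gives $[\Soc A]_2 \subseteq \ker \eta \subseteq N$. Next, $\Delta$ and $\Sigma$ have the same vertices, so the surjection $A \to K[\Sigma]/\bl$ is bijective in degrees at most one. Its target has no socle in these degrees by Theorem \ref{thm:main}(b), hence neither has $A$.

By Proposition \ref{prop:count}, the complex $\Delta$ satisfies the formula in Theorem \ref{thm:main}(b) for all $\bl$ and all $j \ge 0$.
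\end{example}

A Buchsbaum complex is \emph{2-Buchsbaum} if deleting any vertex leaves a Buchsbaum complex of the same dimension. Theorem 3.2 in \cite{Na} asserts that $A/I$ is level for all such complexes with $\be_{d-1}(\Delta) \neq 0$.

\begin{example}
Assume that the characteristic of $K$ is not two. Let $\Delta$ be the disjoint union of a triangulated real projective plane $\Gamma$ and the boundary $T$ of a tetrahedron. It is a closed surface, hence 2-Buchsbaum, and $\be_2(\Delta) = 1$.

By Lemma \ref{lem:star}(b) and Proposition \ref{prop:count}, the restriction $[A]_3 \to [K[T]/\bl]_3$ is a surjection between one-dimensional spaces, so it is injective. For each vertex $u$ of $\Gamma$, this gives $x_u [A]_2 = 0$, and thus $\fm x_u \subseteq I$. On the other hand, let $v$ be a vertex of $\Gamma$. Its link is a cycle, so $[R_v/\bl]_2 \neq 0$ by \eqref{eq:hilb}. Hence $x_u x_w \neq 0$ in $A$ for some vertices $u, w$ of $\Gamma$. Then $x_u \notin I$, and $x_u$ gives a non-zero socle element of $A/I$ of degree one. Since $[A/I]_3 \neq 0$, the algebra $A/I$ is not level.
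\end{example}

\end{document}
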